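\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\TW}{\operatorname{TW}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ccolor}{\operatorname{color}}
\newcommand{\tv}{t_{\mathrm{vert}}}

\title{On the connectivity of three-dimensional domino tilings,
without Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freire, Klivans, Milet and Saldanha classified the domino tilings of a
cubiculated three-manifold up to refinement and local moves: the flux is a
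complete invariant for flips and trits, and the flux together with the twist is
a complete invariant for flips. We give a short combinatorial proof of this
theorem in its full generality. The twist is written as a local bilinear sum.
Three explicit sequences of flips reduce the theorem to the case of a box, and
that case is settled by moving tokens on a planar grid.
\end{abstract}

\section{Introduction}

A domino tiling of a quadriculated disk can be turned into any other by
\emph{flips}, each of which rotates two parallel dominoes. This goes back to
Thurston~\cite{Thurston}. Saldanha, Tomei, Casarin and Romualdo~\cite{STCR}
treated other surfaces, where a homological obstruction appears. In dimension
three flips do not suffice even for boxes. Milet and Saldanha~\cite{MS} studied
a second move, the \emph{trit}, and a flip invariant, the \emph{twist}, which a
trit changes by one. Related Hopf invariants occur in the physics of
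dimers~\cite{FHNQ,Bednik}, and Khesin and Saldanha~\cite{KhS} expressed the
twist as a relative helicity.

Freire, Klivans, Milet and Saldanha~\cite{FKMS} extended the twist to all
cubiculated regions. They showed that the twist and a homology class, the
\emph{flux}, are the only obstructions that survive refinement.

\begin{theo}[\cite{FKMS}]
\label{theo:main}
Let $t_0$ and $t_1$ be tilings of a cubiculated region $R$.
\begin{enumerate}
\item[(a)] The refinements $t_0^{(k)}$ and $t_1^{(k)}$ are connected by flips
and trits for some $k$ if and only if $\Flux(t_0)=\Flux(t_1)$.
\item[(b)] They are connected by flips for some $k$ if and only if
$\Flux(t_0)=\Flux(t_1)$ and $\Tw(t_0)=\Tw(t_1)$.
\end{enumerate}
\end{theo}

The only earlier proof we know is the original one; see also the
survey~\cite{KS}. It spans $t_1-t_0$ by a smooth Seifert surface and
approximates this by a discrete surface. It then alters the surface and the
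tilings until they are tangent, and applies a theory of height functions on
surfaces of arbitrary genus. Further arguments with embedded surfaces and
linking numbers are needed to set up the twist.

The proof given here constructs no surfaces and uses no height functions. It
starts from an arbitrary $2$-chain with boundary $t_1-t_0$. After refining, we
remove this chain by flips near the edges of $R$. Flips near the faces then
confine each small domino to a single domino of $t_1$. What remains is a set of
independent boxes, between which twist can be traded one unit at a time. Beyond
basic cellular homology we use only the area formula for a spherical polygon,
and that only to check that our twist is the twist of~\cite{FKMS}.

Several ideas come from earlier work. Proceeding through edges, faces and cells
is the pattern of obstruction theory, as in~\cite{Pontryagin}. Our thin
refinement is a variant of the modified refinement of~\cite{FKMS}, and our
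formula for the twist is in the spirit of~\cite{MS,Bednik,KhS}. The closest work
on boxes is due to Saldanha~\cite{Saldanha}. He proves that over a rectangle of
even area with sides at least $3$, tilings of equal twist become flip connected
once vertical space is added; his proof includes separate verifications for
sides between $3$ and $6$. We take from that paper the view of a tiling as a
closed path, the use of a Hamiltonian path, and the cancellation of a closest
pair of opposite dominoes. We need a weaker result than his, and prove it
directly. Our token walks are paths in the discretized configuration space of a
graph~\cite{Abrams}, and identity~\eqref{eq:lasso} is a form of the lasso
relation for graph braid groups~\cite{HKRS,AM}.

Sections~\ref{sec:prelim} and~\ref{sec:local} fix notation and introduce the
thin refinement. Sections~\ref{sec:flux} and~\ref{sec:twist} treat the two
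invariants, and Section~\ref{sec:surfaces} compares the two definitions of
twist. Boxes are handled in Section~\ref{sec:boxes}, and
Section~\ref{sec:proof} proves Theorem~\ref{theo:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Cubiculated Regions}

A \emph{cubiculated region} $R$ is a finite complex of unit cubes which is a
connected oriented $3$-manifold, possibly with boundary, and has four cubes
around each interior edge. Its cubes are black (color $+1$) or white (color
$-1$), and cubes with a common face have different colors. The link of an
interior vertex is a triangulated sphere with all degrees equal to four, hence
an octahedron. So the interior of $R$ looks locally like the usual lattice.
A \emph{domino} consists of two cubes with a common face, and a \emph{tiling} is
a partition of the cubes into dominoes.

The dual complex $R^\ast$ has a $j$-cell for each interior $(3-j)$-cell of $R$.
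Its vertices are the centers of the cubes, and the inclusion $R^\ast\subset R$
is a homotopy equivalence. We call the $2$-cells of $R$ \emph{faces} and those
of $R^\ast$ \emph{squares}. Thus a square surrounds an interior edge of $R$.

\subsection{Cycles}

All chains are cellular chains of the dual complex, with integer coefficients.
A domino corresponds to a \emph{dimer}, an edge of $R^\ast$ oriented from white
to black. We identify a tiling with the sum of its dimers. All tilings have the
same boundary, so the difference of two tilings is a cycle.

\subsection{Refinements}

The refinement $R'$ cuts every cube into $5\times5\times5$ cubes, the central
one keeping the old color. The refinement $t'$ of a tiling $t$ fills each domino
of $t$ with small dominoes parallel to it. Iterating gives $R^{(k)}$ and
$t^{(k)}$.

Subdivision of cells is a chain map $\sd:C_\bullet(R^\ast)\to
C_\bullet(R'^\ast)$, and it induces isomorphisms in homology. In the other
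direction, send the center of each cube of $R^{(k)}$ to the center of the cube
of $R$ containing it. This cubical map induces a chain map
\[ p:C_\bullet(R^{(k)\ast})\to C_\bullet(R^\ast). \]
It kills the edges that cross no face of $R$ and the squares that surround no
edge of $R$. We have $p\circ\sd=p$, and $p$ is the identity for $k=0$. Hence $p$
also induces isomorphisms in homology.

\section{Local Moves: Flips and Trits}
\label{sec:local}

A \emph{flip} exchanges the two tilings of a $2\times2\times1$ box; it adds to
the tiling the boundary of an oriented square. A \emph{trit} exchanges the two
tilings of a $2\times2\times2$ box with two opposite cubes deleted. Write
$t_0\approx t_1$ if the tilings are connected by flips. A refined flip is a
sequence of $125$ flips, so $t_0\approx t_1$ implies $t_0'\approx t_1'$.

A \emph{ladder} is a $1\times2\times n$ box, and its $n$ transverse dominoes are
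its \emph{rungs}. Any two tilings of a ladder are connected by flips. Indeed,
reading from one end, the dominoes which are not rungs come in side-by-side
pairs, and each pair flips to two rungs.

Split each side of each cube of $R$ as $5=2+1+2$. This cuts the cube into a
\emph{center} ($1\times1\times1$), six \emph{arms} ($1\times1\times2$), twelve
\emph{plates} ($1\times2\times2$) and eight \emph{corners} ($2\times2\times2$).

\begin{definition}
The \emph{thin refinement} $\hat t$ of $t$ is the following tiling of $R'$. In
each domino of $t$, the two centers and the two arms between them form a row of
six cubes, which we tile by three dominoes. Every other arm is a domino. Each
plate and each corner is tiled by parallel dominoes, in a way chosen
independently of $t$.
\end{definition}

A face of $R$ is crossed by one dimer of $\hat t$ if it is crossed by a dimer of
$t$, and by none otherwise. The choices in plates and corners can be changed at
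will by flips. The pieces of a cube that touch a given face fill two layers, and
each has length $2$ in the direction normal to that face. So flips inside these
pieces make all dominoes meeting the two layers perpendicular to the face. We
call this \emph{combing} the face.

\begin{lemma}
\label{lemma:thin}
For all tilings, $\hat t\approx t'$ and $\hat t_1-\hat t_0=\sd(t_1-t_0)$.
\end{lemma}

\begin{proof}
Work in one domino of $t$, and number its layers $1,\dots,10$ along its axis.
Turn the dominoes in the plates and corners outside layers $3$ and $8$ parallel
to the axis, and tile the plates of layer $8$ like those of layer $3$. Each
domino contained in layer $3$ is now a rung of a ladder of length $10$ which is
a union of dominoes, both in this tiling and in $t'$. These ladders cover
everything but the central row, where the two tilings agree. Hence
$\hat t\approx t'$.

Let $A$ be the sum of the dimers in all plates and corners and of the dimers of
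all arms. A subdivided dimer of $t$ is the sum of the three dimers in its row
minus the two arms in that row. Thus $\hat t=A+\sd(t)$, and $A$ does not depend
on $t$.
\end{proof}

\section{Flux}
\label{sec:flux}

Fix a base tiling $t_\oplus$ and put $\Flux(t)=[t-t_\oplus]\in H_1(R;\ZZ)$. In
$R'$ the base tiling is $t_\oplus'$. Two tilings have the same flux exactly when
$t_1-t_0=\partial s$ for some $2$-chain $s$.

\begin{prop}
\label{prop:flux}
Flips, trits and refinement preserve the flux.
\end{prop}

\begin{proof}
The cubes involved in a flip or trit have a common vertex. The cycle added by
the move lies in the star of this vertex, which is contractible. For refinement,
Lemma~\ref{lemma:thin} gives
$[t'-t_\oplus']=[\hat t-\hat t_\oplus]=[t-t_\oplus]$.
\end{proof}

\section{Twist}
\label{sec:twist}

Let $c=\sum c_e e$ be a $1$-chain, $s=\sum s_\sigma\sigma$ a $2$-chain and $v$ a
vertex of $R^\ast$. In the cube centered at $v$, an oriented edge $e\ni v$ has a
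unit direction $\vec e$, and an oriented square $\sigma\ni v$ has a unit normal
$\vec n_\sigma$ determined by the orientation of $R$. Put
\[
V_c(v)=\sum_{e\ni v}c_e\,\vec e,\qquad
N_s(v)=\sum_{\sigma\ni v}s_\sigma\,\vec n_\sigma,\qquad
\langle c,s\rangle=-\frac14\sum_v V_c(v)\cdot N_s(v).
\]
For a tiling $t$, let $d_t(v)$ be the unit vector from $v$ towards its partner.
Then
\begin{equation}
\label{eq:pairing}
\langle t,s\rangle=\frac14\sum_v\ccolor(v)\;d_t(v)\cdot N_s(v).
\end{equation}
In words, a square receives $\pm\frac14$ from each dimer that leaves one of its
corners perpendicularly.

\begin{lemma}
\label{lemma:pairing}
For a tiling $t$, $2$-chains $r,s$ and a cube $Q$ of $R^\ast$,
\[
\text{\rm(i) }\langle\partial r,s\rangle=\langle\partial s,r\rangle,\qquad
\text{\rm(ii) }\langle t,\partial Q\rangle=0,\qquad
\text{\rm(iii) }\langle\hat t,\sd s\rangle=\langle t,s\rangle.
\]
\end{lemma}

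\begin{proof}
(i) We may assume that $r$ and $s$ are squares, oriented as we please. Consider
a common vertex $v$. If the squares are coplanar at $v$, it contributes $0$ to
both sides. Otherwise they are spanned at $v$ by $a,b$ and by $\pm a,c$, where
$a,b,c$ are orthonormal. If the sign is $+$, the squares share an edge. At its
two ends $V_{\partial r}$ equals $a-b$ and $a+b$, up to a common sign, while the
normal of $s$ is parallel to $b$. The two contributions to
$\langle\partial r,s\rangle$ cancel, and likewise for
$\langle\partial s,r\rangle$. If the sign is $-$, the half-turn about $b+c$
exchanges the two squares, so $v$ contributes equally to both sides.

(ii) With outward normals, $d_t(v)\cdot N_{\partial Q}(v)$ is $-1$ if the dimer
at the vertex $v$ of $Q$ is an edge of $Q$, and $+1$ otherwise. Vertices of the
first kind come in pairs of opposite colors. Hence the colors of the other
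vertices also sum to zero.

(iii) Let $s$ be a square. At its four corners $\hat t$ and $t$ point in the
same directions. Every other vertex of $\sd s$ lies in an arm along a side of
$s$ or in a plate in the plane of $s$. Its dimer lies in that plane and
contributes $0$.
\end{proof}

\begin{definition}
If $\partial s=t_1-t_0$, put
$\TW_s(t_1;t_0)=\frac12\langle t_0+t_1,s\rangle$. Let $\TW(t_1;t_0)$ be the set
of these numbers as $s$ varies.
\end{definition}

The numbers $\langle t,z\rangle$, for $2$-cycles $z$, form a group $m\ZZ$ with
$m\ge0$; we call $m$ the \emph{modulus}. By (i), $\langle\partial s,z\rangle=0$
for every $s$. Therefore $m$ depends only on $\Flux(t)$, and for tilings of
equal flux $\TW(t_1;t_0)$ is a coset of $m\ZZ$. In a box all tilings have the
same flux and $m=0$ by (ii), so there we regard $\TW(t_1;t_0)$ as a number.

\begin{prop}
\label{prop:twist}
Let $\partial r=t_1-t_0$ and $\partial s=t_2-t_1$.
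\begin{enumerate}
\item $\TW_{r+s}(t_2;t_0)=\TW_s(t_2;t_1)+\TW_r(t_1;t_0)$.
\item If $r$ is the square of a flip, then $\TW_r(t_1;t_0)=0$.
\item $\TW_{\sd r}(\hat t_1;\hat t_0)=\TW_r(t_1;t_0)$ and
$\TW(t_1';t_0')=\TW(t_1;t_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), the two sides differ by
$\frac12(\langle\partial s,r\rangle-\langle\partial r,s\rangle)=0$. In (2), the
dimers at the corners of $r$ are sides of $r$. The first part of (3) follows
from Lemma~\ref{lemma:thin} and (iii). Any chain with boundary
$\hat t_1-\hat t_0$ is the sum of $\sd(r+z)$, for some cycle $z$, and a
boundary. So (ii) gives $\TW(\hat t_1;\hat t_0)=\TW(t_1;t_0)$. By (1) and (2) we
may replace $\hat t_i$ by $t_i'\approx\hat t_i$.
\end{proof}

Choose a tiling $t_\Phi$ for each value $\Phi$ of the flux. The \emph{twist} of
a tiling of flux $\Phi$ is $\Tw(t)=\TW(t;t_\Phi)$. By additivity, for tilings of
equal flux,
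\begin{equation}
\label{eq:criterion}
\Tw(t_0)=\Tw(t_1)\iff \TW_s(t_1;t_0)=0\text{ for some }s.
\end{equation}

\begin{example}
\label{example:trit}
Let two tilings of a box differ by a trit in the dual cube $Q$, and let $v$ be
one of the two vertices of $Q$ not involved. Up to sign, the difference of the
tilings bounds the three squares of $Q$ at $v$, with outward normals. For either
tiling, $v$ and its three neighbors in $Q$ each contribute $\ccolor(v)/4$
to~\eqref{eq:pairing}, and the other vertices contribute $0$. So $\TW=\pm1$.
\hfill$\diamond$
\end{example}

\begin{example}
\label{example:ring}
Let two tilings of a box differ only on the ring of eight cubes around $v$ in a
$3\times3\times1$ slab. Their difference bounds the four squares at $v$ in this
slab, and only the dimer at $v$ is perpendicular to them. So $\TW=\pm1$, and
exchanging the two tilings of the ring reverses the sign.
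\hfill$\diamond$
\end{example}

\section{Flux through Surfaces}
\label{sec:surfaces}

This section checks that $m$ and $\Tw$ agree with the modulus and twist
of~\cite{FKMS}. Nothing else depends on it.

Let $S\subset R^\ast$ be an embedded oriented surface made of squares. Give an
interior vertex $v$ of $S$ the weight $+1$, $0$ or $-1$ according as its dimer
in $t$ points above $S$ (the side of the normals), lies in $S$, or points below.
The \emph{flux through $S$}, written $\phi(t;S)$, is the sum of these weights
multiplied by $\ccolor(v)$.

\begin{lemma}
\label{lemma:compare}
If $\partial S=t_1-t_0$, possibly zero, then $\TW_S(t_1;t_0)=\phi(t_0;S)$.
\end{lemma}

\begin{proof}
For an edge $e$ of $S$ not in $\partial S$, write the dihedral angle above $e$
as $\pi(1+\theta_e)$. Let $\kappa(v)$ be the sum of $\theta_e$ over such edges
at $v$. The ends of an edge have opposite colors, so
$\sum_v\ccolor(v)\kappa(v)=0$.

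At an interior vertex $v$, the surface traces a simple closed curve on the
sphere of directions. Let $\chi=+1$ on the octants above the curve and $\chi=-1$
on the others. Let $\bar\chi$ be the mean of $\chi$, and for an axis direction
$d$ let $\theta(d)$ be its mean over the four octants at $d$. Then
$\theta(d)=\theta_e$ if $d$ points along an edge $e$ of $S$; otherwise
$\theta(d)=\pm1$ is the weight defined above. Comparing octants across the plane
$d^\perp$ gives $\theta(d)-\theta(-d)=\frac12 d\cdot N_S(v)$, and clearly
$\theta(d)+\theta(-d)=2\bar\chi$. The spherical polygon above the curve has area
$2\pi(1+\bar\chi)$, and its angles show that this area is $2\pi+\pi\kappa(v)$.
Hence
\begin{equation}
\label{eq:local}
\tfrac14\,d\cdot N_S(v)=\theta(d)-\tfrac12\kappa(v).
\end{equation}

At a boundary vertex, $S$ traces a simple arc joining $d_0=d_{t_0}(v)$ to
$d_1=d_{t_1}(v)$. We claim that
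\begin{equation}
\label{eq:boundary}
\tfrac18\,(d_0+d_1)\cdot N_S(v)=-\tfrac12\kappa(v).
\end{equation}
If $d_1=-d_0$, the arc is straight or makes two opposite turns, and both sides
vanish. They also vanish if the arc is a single quarter circle. Otherwise close
the arc with the quarter circle from $d_1$ to $d_0$. This adds
$\theta(d_0)+\theta(d_1)$ to $\kappa(v)$ and does not change $d_i\cdot N_S(v)$.
Apply~\eqref{eq:local} to the closed curve and average over $d=d_0,d_1$ to
obtain~\eqref{eq:boundary}.

The two tilings agree at interior vertices. Multiply~\eqref{eq:local}, with
$d=d_{t_0}(v)$, and~\eqref{eq:boundary} by $\ccolor(v)$, and sum. We get
$\TW_S(t_1;t_0)=\sum\ccolor(v)\,\theta(d_{t_0}(v))$, summed over interior
vertices. If the dimer at such a vertex lies in $S$, its other end is also
interior, and the two terms cancel. The remaining terms add up to $\phi(t_0;S)$.
\end{proof}

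In~\cite{FKMS} the modulus is the greatest common divisor of the numbers
$\phi(t^{(k)};S)$, where the closed surfaces $S\subset R^{(k)\ast}$ represent
the classes of $H_2(R)$. By Lemmas~\ref{lemma:compare} and~\ref{lemma:pairing},
these are the numbers $\langle t,z\rangle$. So the two moduli agree.

The twist of $t_1$ relative to $t_0$ is defined there as $\phi(\tau;S)$ modulo
$m$. Here $S$ is a surface bounded by $\gamma=\sd^k(t_1-t_0)$, and $\tau$ is the
\emph{modified refinement} of $t_0$: after each refinement, the arms at the
turns of $\gamma$ are flipped into place, so that every second edge of $\gamma$
is a dimer. For $k=1$, the ladders of Lemma~\ref{lemma:thin}, cut at their rungs
on $\gamma$, connect $\tau$ to $\hat t_0$ by flips that do not touch $\gamma$.
Hence $\tau+\gamma\approx\hat t_0+\gamma=\hat t_1$. By induction,
$\tau\approx t_0^{(k)}$ and $\tau+\gamma\approx t_1^{(k)}$ for every $k$.
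Lemma~\ref{lemma:compare} and Proposition~\ref{prop:twist} now give
$\phi(\tau;S)\in\TW(t_1;t_0)$. So the two twists agree.

\section{Boxes}
\label{sec:boxes}

Let $D$ be a rectangle. For even $n$, let $\tv$ be the tiling of $D\times[0,n]$
by vertical dominoes.

\begin{theo}
\label{theo:box}
For every tiling $t$ of this box, $\TW(t;\tv)$ is an integer. For all large $k$,
the tilings $t^{(k)}$ and $\tv^{(k)}$ are connected by flips and trits, and by
flips alone if $\TW(t;\tv)=0$.
\end{theo}

\subsection{Words}

View $D$ as a grid graph with one vertex, or \emph{site}, under each column of
cubes. A tiling of a box of any height is determined by its horizontal dominoes,
each of which lies over an edge of $D$. A \emph{word} of the tiling lists these
edges, in any order such that the dominoes meeting each column appear from
bottom to top.

\begin{lemma}
\label{lemma:word}
Two tilings of the same box with a common word are connected by flips.
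\end{lemma}

\begin{proof}
A horizontal domino resting on two vertical ones can be lowered by two floors,
by flips in a ladder of length $3$. Lower the horizontal dominoes as far as
possible, in the order of the word. Each stops one floor above the highest
earlier domino that meets its columns, or on floor $1$ if there is none. So the
result depends only on the word.
\end{proof}

To \emph{stretch} a tiling by an odd factor $q$ along an axis, dilate that axis
by $q$ and fill each dilated domino with $q$ dominoes parallel to the original.
Stretching by $5^k$ along all three axes gives $t^{(k)}$. To \emph{pad} a
tiling, add an even number of floors of vertical dominoes on top.

\begin{coro}
\label{coro:stretch}
A vertical stretch of $t$ is connected by flips to the padding of $t$ of the
same height. Consequently, stretching along any axis preserves connectivity by
flips, and also connectivity by flips and trits.
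\end{coro}

\begin{proof}
A horizontal domino becomes a stack of $q$ copies. Flip $q-1$ of them, in pairs,
to vertical dominoes and apply Lemma~\ref{lemma:word}. Padding clearly preserves
both kinds of connectivity, and any axis may be called vertical.
\end{proof}

\subsection{Tokens}

A \emph{configuration} is a set of sites of $D$, said to hold \emph{tokens}; the
other sites are \emph{holes}. A \emph{hop} moves a token along an edge into a
hole. A \emph{walk} is a sequence of hops from a given configuration. We record
it as a sequence of edges and write $w^{-1}$ for the reverse of $w$. Let
$\equiv$ be the equivalence of walks generated by the following replacements of
consecutive hops:
\begin{enumerate}
\item[(W1)] $ef\equiv fe$, if the edges $e$ and $f$ are disjoint;
\item[(W2)] $ee\equiv\varnothing$;
\item[(W3)] $e_1e_3\equiv e_2e_4$, if $e_1,e_2,e_3,e_4$ are the sides, in cyclic
order, of a square holding exactly two tokens, on opposite corners.
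\end{enumerate}
Classes of closed walks from a given configuration form a group. Let $\eta_0$ be
one of the two checkerboard configurations.

\begin{lemma}
\label{lemma:walk}
A word of a tiling of even height is a closed walk from $\eta_0$. Conversely, a
closed walk from $\eta_0$ is a word of a tiling of every large even height. Two
equivalent walks give tilings connected by flips once the height is large
enough.
\end{lemma}

\begin{proof}
Let each letter of the word switch the states of its two sites. Below a
horizontal domino on floor $z$, each of its two columns meets a number of
horizontal dominoes congruent to $z-1$ modulo $2$. So its two sites, which start
in opposite states, are in opposite states when the letter is read, and the
letter is a hop. As the height is even, each site is switched an even number of
times.

Conversely, call a hop \emph{odd} if it leaves a site of $\eta_0$ and
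\emph{even} if it enters one. In a closed walk, the hops touching a given site
alternate, beginning with an odd hop and ending with an even one. Place a
horizontal domino for each hop, on the lowest floor of its parity above that of
the previous hop. All gaps in the columns have even length, so vertical dominoes
complete the tiling.

By Lemma~\ref{lemma:word}, it suffices to realize each replacement in one
tiling. The two sides of (W1) are words of the same tiling. In (W2) the two
dominoes lie on consecutive floors, and a flip makes them vertical. In (W3) the
two hops are disjoint and have the same parity, so we may place them on the same
floor; the replacement is then a flip.
\end{proof}

\begin{prop}
\label{prop:cyclic}
Suppose both sides of $D$ are at least $5$. Divide $D$ into a strip $E$ of width
two on the right and a rectangle $D_0$ on the left. There is a closed walk
$h=u\lambda u^{-1}$ from $\eta_0$, where $\lambda$ takes the only token on some
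square once around it, with the following property. Every closed walk from
$\eta_0$ using only edges of $D_0$ is equivalent in $D$ to a power of $h$.
\end{prop}

\begin{proof}
On a connected graph, any two configurations of the same size are joined by a
walk. To see this, correct a leaf of a spanning tree by bringing to it the
nearest token or hole, delete the leaf, and repeat. In $\eta_0$ there are at
least seven tokens and seven holes on $D_0$, and at least five of each on $E$.
This is enough for all the patterns prescribed below.

A \emph{tripod} is a subgraph formed by three edges at one site. Call a square
\emph{active} if it holds one or three tokens, and a tripod \emph{active} if it
holds two. The hops along the edges of an active $X$ arrange its configurations
in a single cycle, of length $4$ for a square and $6$ for a tripod. Going once
around gives a closed walk $\lambda_X$, the \emph{loop} of $X$, defined up to
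reversal. If each edge of a walk $w$ lies in $X$ or is disjoint from $X$, then
(W1) and (W2) give
\begin{equation}
\label{eq:carry}
\lambda_X\,w\equiv w\,\lambda_X,
\end{equation}
where the two loops are based at the two ends of $w$. Below, \emph{conjugate}
means conjugate by a walk in $D_0$, up to equivalence and reversal.

\medskip\noindent
(1) \emph{If an active square and an active tripod share two edges, their loops
are equivalent, up to reversal.}

Let the square have sides $e_1,e_2,e_3,e_4$ in cyclic order, and let the tripod
have edges $e_1,e_4,f$. The rules are symmetric in tokens and holes, so assume
that the square holds one token. This token then lies on the tripod, whose other
token is at the outer end of $f$. By~\eqref{eq:carry}, applied to hops along
$e_1$ and $e_4$, we may assume that the first token is where $e_1$ meets $e_2$.
Using (W2), (W1), (W3) and (W2) in turn,
\begin{equation}
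\label{eq:lasso}
\begin{aligned}
e_2e_3e_4e_1
&\equiv e_2e_3\,(fe_1e_1f)\,e_4e_1
\equiv fe_2\,(e_1e_3)\,e_1fe_4e_1\\
&\equiv fe_2\,(e_2e_4)\,e_1fe_4e_1
\equiv fe_4e_1\,fe_4e_1 .
\end{aligned}
\end{equation}
The last walk is the loop of the tripod.

\medskip\noindent
(2) \emph{Every closed walk in $D_0$ is equivalent to a product of conjugates of
loops of active squares of $D_0$.}

Declare these loops trivial; we must show that every closed walk in $D_0$
becomes trivial. Two walks on the sides of one square with the same initial and
final configurations are now equivalent. For one or three tokens this is the new
rule. For two tokens, the graph of configurations consists of the four paths
$e_1e_3$, $e_3e_1$, $e_2e_4$, $e_4e_2$ between the two diagonal configurations,
and (W1) and (W3) identify them. Since three sides of a square form a connected
graph, a hop along one side can be replaced by a walk on the other three.

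Let $P$ be a Hamiltonian path of $D_0$ that runs through the rows in alternating
directions. An edge outside $P$ joins two consecutive rows. Push each hop along
such an edge, one square at a time, to the end where $P$ joins these rows. We
obtain a closed walk in $P$.

If this walk is not empty, it crosses some edge in both directions. Choose
opposite hops $x\to y$ and $y\to x$ as close together in the walk as possible.
No hop between them uses the edge $xy$. If a hop between them touched $y$, then
tokens would both leave and enter $y$ along the only other edge of $P$ at $y$,
giving a closer pair. The same holds for $x$. So the two hops cancel by (W1) and
(W2), and we conclude by induction on the length.

\medskip\noindent
(3) \emph{All loops of active squares of $D_0$, based at configurations reached
from $\eta_0$ by walks in $D_0$, are conjugate.}

Say that such a loop has \emph{type} $(\sigma,i)$ if its square $\sigma$ holds
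$i\in\{1,3\}$ tokens. Both sides of $D_0$ are at least $3$, so deleting the
corners of $\sigma$ leaves a connected graph. By~\eqref{eq:carry}, loops of the
same type are conjugate.

Now let $\sigma_1$ and $\sigma_2$ share a side, and let $i_1,i_2\in\{1,3\}$.
Take a tripod $Y$ sharing two edges with each square. Choose a configuration
with two tokens on $Y$ in which, for $j=1,2$, the corner of $\sigma_j$ outside
$Y$ holds a token exactly when $i_j=3$. For either $j$, hops in $Y$ can put one
or two tokens, as we wish, on the other three corners of $\sigma_j$. So they can
give $\sigma_j$ exactly $i_j$ tokens. By~\eqref{eq:carry} and (1), loops of both
types $(\sigma_j,i_j)$ are conjugate to $\lambda_Y$. Any two squares of $D_0$
are joined by a sequence of adjacent squares, and (3) follows.

\medskip\noindent
(4) \emph{One of these conjugates commutes with all closed walks in $D_0$.}

Choose a walk $u$ in $D_0$ and a walk $u_E$ in $E$ which together lead from
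$\eta_0$ to a configuration containing the pattern
\[
\begin{array}{cc|cc}
\bullet&\circ&\bullet&\bullet\\
\circ&\circ&\circ&\bullet
\end{array}
\]
where $\bullet$ is a token and the line separates $D_0$ from $E$. The three
squares of the pattern are active, and so are its tripods at the two middle
sites of the top row. Let $\sigma\subset D_0$ be the left square and
$\rho\subset E$ the right one. By (1), $\lambda_\sigma\equiv\lambda_\rho$ for
suitable directions. Put $h=u\lambda_\sigma u^{-1}$. Walks in $D_0$ commute with
walks in $E$, so
\[
h\equiv u\,u_E\,\lambda_\sigma\,u_E^{-1}u^{-1}
\equiv u\,u_E\,\lambda_\rho\,u_E^{-1}u^{-1}
\equiv u_E\,\lambda_\rho\,u_E^{-1}.
\]
The last walk lies in $E$, which proves (4).

\medskip
By (2) and (3), a closed walk from $\eta_0$ in $D_0$ is a product of conjugates
of $h^{\pm1}$ by closed walks in $D_0$. By (4), it is a power of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:box}]
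By Lemma~\ref{lemma:thin} and Proposition~\ref{prop:twist}, we may replace $t$
by $\hat t$ and then perform flips. Both sides of $D$ are now at least $5$. Comb
the faces on the right side of the box. The part of the box over $E$ then
consists of vertical ladders of even length tiled by rungs, and we flip these to
vertical dominoes. A word of $t$ now uses only edges of $D_0$. By
Proposition~\ref{prop:cyclic} it is equivalent to some $h^j$. Reversing $h$ if
necessary, assume $j\ge0$.

Write $h=u\,e_1e_2e_3e_4\,u^{-1}$, and compare it with
$u\,e_4e_3e_3e_4\,u^{-1}\equiv\varnothing$. The tilings built from these two
walks in Lemma~\ref{lemma:walk} differ only on two consecutive floors. There one
has dominoes over $e_1$ and $e_2$ and a vertical domino over $e_3\cap e_4$. The
other has dominoes over $e_4$ and $e_3$ and a vertical domino over
$e_1\cap e_2$. This is a trit. Thus $h$ is a word of a tiling $H$ of even height
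which is connected to $\tv$ by one trit and some flips. By
Example~\ref{example:trit}, $\TW(H;\tv)=\varepsilon$ with $\varepsilon=\pm1$.

By Lemma~\ref{lemma:walk}, every sufficiently high padding of $t$ is connected
by flips to a padded stack of $j$ copies of $H$. It is therefore connected to
$\tv$ by flips and trits, and by flips alone if $j=0$. Since~\eqref{eq:pairing}
is local, padding does not affect $\TW$, and additivity gives
$\TW(t;\tv)=j\varepsilon$. By Corollary~\ref{coro:stretch}, the same
connectivity holds for the vertical stretch of $t$ by $5^k$, for all large $k$.
It persists when we stretch along the other two axes.
\end{proof}

\section{Connectivity}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The conditions are necessary by Propositions~\ref{prop:flux}
and~\ref{prop:twist}. For the converse, choose $s$ with $\partial s=t_1-t_0$ and
put $T=\TW_s(t_1;t_0)$. In case (b), use~\eqref{eq:criterion} to choose $s$ with
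$T=0$.

We modify a triple $(\tau_0,\tau_1,r)$, consisting of two tilings of some
$R^{(k)}$ and a $2$-chain, starting from $(t_0,t_1,s)$. Two operations are
allowed. We may \emph{refine}, passing to $(\hat\tau_0,\hat\tau_1,\sd r)$. We
may also flip $\tau_0$ at an oriented square $\sigma$, passing to
$(\tau_0+\partial\sigma,\tau_1,r-\sigma)$. By Lemma~\ref{lemma:thin} and
Proposition~\ref{prop:twist}, we always have
\[
\tau_0\approx t_0^{(k)},\qquad \partial r=\tau_1-\tau_0,\qquad
\TW_r(\tau_1;\tau_0)=T.
\]
The chain $p(r)$ changes only under flips at squares surrounding an edge of $R$.

Call the dominoes of the original tiling $t_1$ \emph{bricks}, and call a face of
$R$ between two different bricks a \emph{wall}. No dimer of $\tau_1$ crosses a
wall. By Lemma~\ref{lemma:thin}, applied to a brick $B$, the restriction
$\tau_1|_B$ is connected by flips in $B$ to $t_1^{(k)}|_B$. The latter is the
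vertical tiling of the box $B$, if the long axis is taken as vertical.

\medskip\noindent
(1) \emph{We can arrange that $p(r)=0$.}

Let $\sigma$ be a square with nonzero coefficient in $p(r)$. Take an edge of
$R^{(k)}$ contained in the edge of $R$ that $\sigma$ surrounds, and refine. The
four plates at the midpoint of the chosen edge form a $4\times4\times1$ slab. Of
the nine squares in this slab, $p$ sends the central one to $\pm\sigma$ and
kills the others.

Let $x$ and $y$ be the long directions of the slab. By flips inside the plates,
make all its dominoes parallel to $x$. The two middle rows form a ladder of
length $4$. Flip its two halves to obtain four rungs, and then flip the two
middle rungs. The central square has been flipped exactly once, from direction
$y$ to direction $x$. Exchanging the roles of $x$ and $y$ gives the opposite
flip. So we can add either $\sigma$ or $-\sigma$ to $p(r)$, and by repetition we
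reach $p(r)=0$.

No flip below is at a square surrounding an edge of $R$, so $p(r)$ stays zero.

\medskip\noindent
(2) \emph{We can also arrange that no dimer of $\tau_0$ crosses a wall.}

Since $p(\tau_1)-p(\tau_0)=\partial p(r)=0$, each wall is crossed by equally
many dimers of $\tau_0$ in the two directions. Suppose that a wall $F$ is
crossed. Refine, and comb both sides of $F$; this does not change the number of
dimers crossing any wall. Number the four layers nearest to $F$ as $-2,-1,1,2$.

Among the small faces in $F$, choose two that are crossed in opposite directions
and are as close as possible. Join them by a shortest path $x_0,\dots,x_l$ of
small faces in $F$. The coloring shows that $l$ is odd. By minimality none of
$x_1,\dots,x_{l-1}$ is crossed, so each has a perpendicular domino in layers
$-2,-1$ and another in layers $1,2$. Now perform three rounds of flips.
\begin{itemize}
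\item On each side of $F$, flip these dominoes in the pairs
$x_1x_2,\dots,x_{l-2}x_{l-1}$.
\item For each of these pairs, flip the two dominoes now in layers $-1$ and $1$.
Every $x_i$ is now crossed.
\item Flip the crossing dominoes in the pairs $x_0x_1,\dots,x_{l-1}x_l$.
\end{itemize}
Now no $x_i$ is crossed. The total number of dimers crossing walls has dropped
by two, and we repeat until it is zero.

\medskip\noindent
(3) \emph{The twists of the bricks are integers with sum $T$.}

Both tilings now restrict to every brick $B$. Choose a chain $r_B$ in the dual
complex of $B$ with boundary $\tau_1|_B-\tau_0|_B$, and put
$n_B=\TW(\tau_1|_B;\tau_0|_B)$. By Theorem~\ref{theo:box}, $n_B$ is an integer.
The cycle $r-\sum r_B$ is killed by $p$. It is therefore a boundary, because $p$
is injective in homology. Lemma~\ref{lemma:pairing}(ii) gives
\[ T=\sum_B\tfrac12\langle\tau_0+\tau_1,r_B\rangle=\sum_B n_B. \]

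\medskip\noindent
(4) \emph{If $T=0$, we can also arrange that every $n_B$ is zero.}

Let $F$ be a wall between bricks $B$ and $C$. Refine, and comb both sides of
$F$; the twists of the bricks do not change. Choose a $3\times3$ block of small
faces in $F$, and let $\alpha$ and $\beta$ be the two planar tilings of its
outer ring. By flips on each side of $F$, tile the ring by $\alpha$ in all four
layers $-2,-1,1,2$. Flip the two middle layers to eight dominoes crossing $F$,
and flip these to two copies of $\beta$.

Again no wall is crossed. By Example~\ref{example:ring}, $n_B$ has changed by
$\pm1$, and we can choose the sign by exchanging $\alpha$ and $\beta$. Only $B$
and $C$ were touched, so by (3) the change in $n_C$ is the opposite one. Since
$R$ is connected, such transfers can move all the twist into one brick, where it
equals $T=0$.

\medskip
Finally, apply Theorem~\ref{theo:box} in every brick, with a common large
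number $j$ of further refinements. It connects $\tau_0^{(j)}$ to $t_1^{(k+j)}$
by flips and trits, and by flips alone if every $n_B$ is zero. Since
$\tau_0^{(j)}\approx t_0^{(k+j)}$, this proves (a) and (b).
\end{proof}

\section{Final Remarks}

We never assumed that the modulus or the twist is integral. Step (3) of the last
proof shows that $\TW_s(t_1;t_0)$ is an integer for every chain $s$ with
boundary $t_1-t_0$, whether or not $s$ is a surface. Taking $t_0=t_1$ shows that
$m$ is an integer.

We refined afresh before each operation because this keeps the operations
independent of one another, and we made no attempt to economize. In particular,
the argument does not address the question, raised in~\cite{FKMS,KS}, of whether
flips and trits connect all tilings of a box with no refinement.

\begin{thebibliography}{99}

\bibitem{Abrams}
A.~Abrams.
\emph{Configuration spaces and braid groups of graphs}.
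PhD thesis, University of California, Berkeley, 2000.

\bibitem{AM}
B.~H. An and T.~Maciazek.
Geometric presentations of braid groups for particles on a graph.
arXiv:2006.15256.

\bibitem{Bednik}
G.~Bednik.
Hopfions in a lattice dimer model.
\emph{Phys. Rev. B} 100 (2019), 024420.

\bibitem{FHNQ}
M.~Freedman, M.~B. Hastings, C.~Nayak and X.-L. Qi.
Weakly coupled non-Abelian anyons in three dimensions.
\emph{Phys. Rev. B} 84 (2011), 245119.

\bibitem{FKMS}
J.~Freire, C.~J. Klivans, P.~H. Milet and N.~C. Saldanha.
On the connectivity of spaces of three-dimensional domino tilings.
\emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:1702.00798.

\bibitem{HKRS}
J.~M. Harrison, J.~P. Keating, J.~M. Robbins and A.~Sawicki.
$n$-particle quantum statistics on graphs.
arXiv:1304.5781.

\bibitem{KhS}
B.~Khesin and N.~C. Saldanha.
Relative helicity and tiling twist.
arXiv:2408.00522.

\bibitem{KS}
C.~J. Klivans and N.~C. Saldanha.
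Domino tilings beyond 2D.
arXiv:2507.22625.

\bibitem{MS}
P.~H. Milet and N.~C. Saldanha.
Domino tilings of three-dimensional regions: flips, trits and twists.
arXiv:1410.7693.

\bibitem{Pontryagin}
L.~Pontryagin.
A classification of mappings of the three-dimensional complex into the
two-dimensional sphere.
\emph{Mat. Sbornik} 9 (1941), 331--363.

\bibitem{Saldanha}
N.~C. Saldanha.
Domino tilings of cylinders: the domino group and connected components under
flips.
arXiv:1912.12102.

\bibitem{STCR}
N.~C. Saldanha, C.~Tomei, M.~A. Casarin Jr. and D.~Romualdo.
Spaces of domino tilings.
\emph{Discrete Comput. Geom.} 14 (1995), 207--233.

\bibitem{Thurston}
W.~P. Thurston.
Conway's tiling groups.
\emph{Amer. Math. Monthly} 97 (1990), 757--773.

\end{thebibliography}

\end{document}
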